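\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{defn}[subsection]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\pZ}{\hat\pi^{\Z}}
\newcommand{\pR}{\hat\pi^{\R}}
\newcommand{\pC}{\hat\pi^{\C}}
\newcommand{\hG}{\hat\Gamma}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Pic}{Pic}
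\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{All relations among the motivic Hopf elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a presentation of the subring of the motivic stable homotopy ring
over $\Z$ generated by $\rho$ and the Hopf elements $\eta$, $\nu$, and
$\sigma$. Nothing is inverted or completed, so the relations hold over every
base scheme. We also prove that $12\nu=\eta^2\eta_\tp$ over $\Z$. The main
tool is a long exact sequence that compares the $2$-complete stable stems over
$\Z$ with those over $\R$ and $\C$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\pi_{*,*}$ be the stable homotopy ring of the motivic sphere spectrum
$S$ over $\Spec\Z$. An equation in this ring pulls back to every base scheme.
Dugger and Isaksen \cite{DI1} constructed Hopf elements $\eta\in\pi_{1,1}$,
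$\nu\in\pi_{3,2}$, and $\sigma\in\pi_{7,4}$. Their main theorem is the
null-Hopf relation
\[ (1-\epsilon)\eta=\eta\nu=\nu\sigma=0, \]
where $\epsilon\in\pi_{0,0}$ is the class of the twist on
$S^{1,1}\wedge S^{1,1}$. In this paper we find all the other relations among
these elements and the class $\rho\in\pi_{-1,-1}$ of the unit $-1$.

\medskip

Two problems from \cite{DI1} motivate this work. One is to decide whether
$12\nu=\eta^2\eta_\tp$, where $\eta_\tp\in\pi_{1,0}$ is the image of the
classical Hopf map. The other is to describe the subring generated by the Hopf
elements, the classes of units, and the classical stable stems. We settle the
first problem, and we settle the second for the generators other than the
classical stems.

\subsection{Background}
Much is known over fields. R\"ondigs, Spitzweck, and \O stv\ae r computed the
groups $\pi_{n+1,n}$ away from the characteristic \cite{RSO}. The relation
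$12\nu=\eta^2\eta_\tp$ follows in that setting, as does
$\langle\eta,\nu,\eta\rangle=\nu^2$ \cite{R1}. Over $\R$, the $2$-complete
groups $\pi_{s,w}$ were computed for $s-w\le3$ in \cite{DI2} and for
$s-w\le11$ in \cite{BI}. In particular, \cite{DI2} found that $\sigma$ has
order $32$ there; compare the equivariant calculations in \cite{AI}. Bachmann
and \O stv\ae r described the $2$-complete cellular category over $\Z[1/2]$ in
terms of $\R$, $\C$, and $\F_3$ \cite{BO}.

Less is known over $\Z$. Dong has studied unstable null-Hopf relations
\cite{Do}. R\"ondigs recently identified $\bigoplus_n\pi_{n,n}$ with the
Milnor-Witt $K$-theory of $\Z$ \cite{R2}. Bachmann and Hopkins have now proved
the Hopkins-Morel isomorphism over every base, and have computed the
$p$-complete stems of fields of characteristic $p$ \cite{BH}. Our proofs depend
on their Hopkins-Morel theorem, which is recalled as Theorem~\ref{th:HM}.

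\subsection{Statements of results}
Put $h=1-\epsilon=2+\rho\eta$.

\begin{thm}\label{th:main}
The subring of $\pi_{*,*}$ generated by $\rho$, $\eta$, $\nu$, and $\sigma$ is
the commutative ring on these four generators with the following relations:
\begin{enumerate}[(i)]
\item $h\rho=h\eta=\eta\nu=\nu\sigma=2\nu^2=2\sigma^2=0$;
\item $24\nu=0$ and $(24+108h)\sigma=0$;
\item $\eta\sigma^2=\nu^4=\sigma^4=0$;
\item $\rho^7\nu^3=12\rho^5\sigma$.
\end{enumerate}
The same presentation is valid over any base scheme that has an $\R$-point.
\end{thm}

The relations in (i) come from \cite{DI1}. To our knowledge, (ii)--(iv) are new
over $\Z$, as is the completeness of the list.

\begin{cor}
Over $\Z$, the element $\nu$ has order $24$ and $\sigma$ has order $480$. For
$k\ge1$, both $\eta^k\sigma$ and $\rho^k\sigma$ have order $24$.
\end{cor}

\begin{proof}
Since $h^2=2h$, the ideal generated by $24+108h$ is spanned in degree $(0,0)$
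by $24+108h$ and $240h$. This span meets $\Z$ in $480\Z$. The other orders are
immediate from the presentation.
\end{proof}

\begin{thm}\label{th:12nu}
The relation $12\nu=\eta^2\eta_\tp$ holds over $\Z$. The group $\pi_{3,2}$ is
$\Z/24\oplus\Z/2$, generated by $\nu$ and an element $\xi$. The element $\xi$
vanishes over $\Q$, but $\eta^k\xi\ne0$ for all $k\geq0$.
\end{thm}

The existence of $\xi$ shows that a relation over $\Z$ cannot simply be checked
over $\Q$. The next theorem controls such exotic classes. Write $\pZ_{*,*}$,
$\pR_{*,*}$, and $\pC_{*,*}$ for the homotopy groups of the $2$-completed
sphere over $\Z$, $\R$, and $\C$.

\begin{thm}\label{th:LES}
There is a long exact sequence
\[ \cdots\to\pR_{s+1,w}\to\pC_{s+1,w+2}\to\pZ_{s,w}\to\pR_{s,w}\to
\pC_{s,w+2}\to\cdots \]
in which $\pZ_{s,w}\to\pR_{s,w}$ is base change. Up to sign, its maps commute
with multiplication by any element of $\pi_{a,b}$ with $a\ge2b-1$. In
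particular, $\rho$ annihilates the kernel of $\pZ_{*,*}\to\pR_{*,*}$.
\end{thm}

Modeling $\Spec\Z[1/2]$ by a real point and a circle is an idea of B\"okstedt
and of Dwyer and Friedlander \cite{DF}, which was brought into motivic homotopy
theory in \cite{BO}. We also use the description of motivic stems by connective
covers of a cobar construction \cite{GIKR,BBX}. The new point is that, over
$\Z$ itself, the fiber of base change to $\R$ is a shifted copy of the complex
stems. The proof needs a convergence theorem.

\begin{thm}\label{th:complete}
The spectrum $S/2$ is $\eta$-complete over $\Z$.
\end{thm}

Our proof adapts Levine's approach to slice convergence over fields \cite{L2}.
The purity theorem for $S[\eta^{-1}]$ in \cite{R2} and the characteristic $2$
computations in \cite{BH} are closely related, but we do not use them.

\subsection{Next steps}
We do not determine the larger ring obtained by adjoining the classical stable
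stems. Theorem~\ref{th:main} might suggest that this ring is also detected over
$\R$. Proposition~\ref{pr:fail} shows that it is not. At the prime $2$,
Theorem~\ref{th:LES} places the obstruction to lifting any real relation in a
specific complex stem.

\subsection{Organization of the paper}
Section~\ref{se:prelim} collects the results that we quote.
Section~\ref{se:LES} proves Theorem~\ref{th:LES} and deals with odd primes.
Section~\ref{se:rel} establishes the new relations, and Section~\ref{se:all}
shows that there are no others. The proof of Theorem~\ref{th:complete} is
technical and is placed in Appendix~\ref{se:conv}; only its statement is used
elsewhere.

\subsection{Notation}
The \emph{coweight} of $\pi_{s,w}$ is $s-w$. We write $\pi_s$ for the classical
stems, and $\eta_\tp$, $\nu_\tp$, $\sigma_\tp$ for the classical Hopf elements
and for their images in $\pi_{*,0}$. For a motivic spectrum $E$ and a scheme
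$X$, the spectrum of maps $S\to E$ in $\SH(X)$ is $\Gamma(X,E)$, and its
$2$-completion is $\hG(X,E)$. Connectivity of motivic spectra refers to the
homotopy $t$-structure.

\section{Preliminaries}\label{se:prelim}

This section records what we need about the Hopf elements, algebraic cobordism,
and the stems over $\R$ and $\C$.

\subsection{The Hopf elements}
The identity $\epsilon=-1-\rho\eta$ holds over $\Z$ \cite{Dr1}. The relations
$h\rho=h\eta=\eta\nu=\nu\sigma=0$ are proved in \cite{DI1}, which also records
the rule
\[ xy=(-1)^{(a-b)(c-d)}\epsilon^{bd}\,yx
\qquad\text{for $x\in\pi_{a,b}$ and $y\in\pi_{c,d}$.} \]
It follows that $2\nu^2=2\sigma^2=0$ and that $\rho$, $\eta$, $\nu$, $\sigma$
commute with each other. This accounts for Theorem~\ref{th:main}(i).

\begin{lemma}\label{le:real}
Complex realization takes $\rho$ to $0$, $h$ to $2$, and $\eta$, $\nu$,
$\sigma$ to generators of $\pi_1$, $\pi_3$, $\pi_7$. Real realization takes
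$\rho$ to $\pm1$, $h$ to $0$, $\eta$ to $\mp2$, $\nu$ to $\eta_\tp$, and
$\sigma$ to a generator of $\pi_3=\Z/24$.
\end{lemma}

\begin{proof}
The statements about $\rho$, $h$, and $\eta$ are standard. The elements $\nu$
and $\sigma$ are the Hopf constructions on the norm one spheres in the split
quaternions and split octonions. The complex points of these spheres
deformation retract to the multiplicatively closed subspaces $S^3$ and $S^7$ of
unit quaternions and unit octonions. The real points deformation retract in the
same way to the unit complex numbers and the unit quaternions.
\end{proof}

\subsection{Algebraic cobordism}\label{se:MGL}
Let $H\Z$ be Spitzweck's motivic cohomology spectrum \cite{S1}.

\begin{thm}[Bachmann-Hopkins \cite{BH}]\label{th:HM}
Over any scheme, $\MGL/(t_1,t_2,\ldots)\simeq H\Z$, where the $t_i$ are
polynomial generators of the Lazard ring.
\end{thm}

We use the following three facts over $\Z$, $\R$, and $\C$. The first is the
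standard consequence of Theorem~\ref{th:HM}; see \cite{S2} and
\cite[\S2]{RSO}.
\begin{enumerate}[(H1)]
\item The $i$th slice of $\MGL^{\wedge n}$ is
$\Sigma^{2i,i}H\Z\otimes\pi_{2i}\MU^{\wedge n}$, compatibly with base change
and with the cobar structure maps. The $i$-effective cover of $\MGL^{\wedge n}$
is $i$-connective.
\item If $E$ is $n$-connective and $Y$ is smooth of Krull dimension $d$, then
$\Gamma(Y,E)$ is $(n-d)$-connective \cite{Dr2}.
\item If $E$ is connective, then $\Tot(\MGL^{\wedge\bullet+1}\wedge E)$ is the
$\eta$-completion of $E$ \cite[\S2]{BO}.
\end{enumerate}
Over $\R$ and $\C$, a further $\eta$-completion does not change the homotopy
groups of the $2$-completed sphere, and the Adams spectral sequence converges
to them \cite{HKO}.

\subsection{The complex and real stems}
The following facts can be read from the computations in \cite{I}.
\begin{enumerate}[(C1)]
\item The group $\pC_{s,w}$ is finite for $s>0$. For $s\ge1$, the group
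$\pC_{s,s}$ is $\Z/2$, generated by $\eta^s$. For $s\ge14$, multiplication by
$\eta$ is injective on $\pC_{s,s-4}$.
\item The group $\pC_{s,w}$ vanishes in coweight $1$ for $s\ge4$, in coweight
$2$ for $s\ge7$, in coweight $5$ for $s\ge12$, and in coweight $6$ for
$s\ge16$.
\item Complex realization is injective on $\pC_{s,w}$ when $(s,w)$ is $(3,2)$,
$(3,-1)$, $(6,4)$, $(14,8)$, or $(15,9)$. There is a class
$\kappa\in\pC_{14,8}$ with $\pC_{15,9}=\{0,\eta\kappa\}$. The class
$\tau\in\pC_{0,-1}$ realizes to $1$.
\end{enumerate}
Over $\R$ we need the following.
\begin{enumerate}[(R1)]
\item There is an exact sequence of $\pR_{*,*}$-modules \cite[\S3]{BI}
\[ \pR_{s+1,w+1}\xrightarrow{\rho}\pR_{s,w}\to\pC_{s,w}
\xrightarrow{\delta}\pR_{s,w+1}\xrightarrow{\rho}\pR_{s-1,w}. \]
The kernel of $\rho$ on $\pR_{0,0}$ is $\Z_2h$ \cite{DI2}.
\item If $s>0$ and $2w-s<5$, then $\pR_{s,w}$ agrees with the corresponding
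$2$-complete $C_2$-equivariant stem \cite{BGI}. It is therefore finite if also
$s\neq w$.
\item The Adams spectral sequence collapses in coweight $3$ \cite{DI2}. Its
part in filtration at least $4$ has the basis
\begin{gather*}
h_0^3h_3,\qquad \rho^kh_1c_0\ (0\le k\le6),\qquad
\rho^kh_1^2c_0\ (0\le k\le3),\\
\rho^kh_1^jc_0\ (j\ge3,\ 0\le k\le2).
\end{gather*}
Moreover $h_2^3=h_1^2h_3$ and $h_0^4h_3=\rho^3h_1^2c_0$. Here $h_0$, $h_1$,
$h_2$, $h_3$ detect $h$, $\eta$, $\nu$, $\sigma$, the class $c_0$ has stem $8$
and filtration $3$, and $\rho$ has filtration $0$.
\end{enumerate}

\section{Comparison with the real and complex stems}\label{se:LES}

In this section we prove Theorem~\ref{th:LES}, and then explain how to pass
from $2$-complete statements to integral ones.

Fix a field automorphism $g$ of $\C$ with $g(\sqrt2)=-\sqrt2$. For
$E\in\SH(\Z)$, let $F(E)$ be the fiber of $\hG(\Z,E)\to\hG(\R,E)$. Since $g$ is
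an automorphism over $\Z$, there is a natural commutative square
\[
\begin{array}{ccc}
\hG(\Z,E)&\longrightarrow&
\mathrm{fib}\bigl(1-g\colon\hG(\C,E)\to\hG(\C,E)\bigr)\\
\downarrow&&\downarrow\\
\hG(\R,E)&\longrightarrow&\hG(\C,E).
\end{array}
\]
Taking vertical fibers gives a natural map
$\phi\colon\Sigma F(E)\to\hG(\C,E)$.

\begin{lemma}\label{le:phi}
Let $E=\Sigma^{0,q}H\Z$. If $q\le1$ then $F(E)=0$, and if $q\ge2$ then $\phi$ is
an equivalence.
\end{lemma}

\begin{proof}
It suffices to work modulo $2$. The case $q\le0$ is clear. The case $q=1$ holds
because $\Pic(\Z)=0$ and $\Z^\times\to\R^\times$ is a mod $2$ equivalence.

Let $q\ge2$. The complex $\Z/2(q-1)$ vanishes on $\F_2$, so localization
identifies the weight $q$ cohomology of $\Z$ with that of $\Z[1/2]$. In degrees
$t\le q$ this is $H^t_{\text{\'et}}(\Z[1/2],\F_2)$ \cite[Theorem 1.2]{G}. It
vanishes for $t>q$, by localization and the surjectivity of the tame symbol
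$K^M_q(\Q)\to\bigoplus_pK^M_{q-1}(\F_p)$. The same description holds over $\R$.

Now $H^t_{\text{\'et}}(\Z[1/2],\F_2)\to H^t_{\text{\'et}}(\R,\F_2)$ is bijective
for $t\ne1$, by class field theory. For $t=1$ it is surjective, and its kernel
is generated by the double cover $\Z[1/2,\sqrt2]$. Thus $\Sigma F(E/2)$ is
$\F_2$ in degree $0$, and so is $\hG(\C,E/2)$. The map $\phi$ takes the
generator to the monodromy of $g$ on this double cover, which is non-trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:LES}]
Let $E_w^\bullet=\Sigma^{0,-w}\MGL^{\wedge\bullet+1}$ and
$G_w^\bullet=\hG(\C,E_w^\bullet)$. By (H3) and Theorem~\ref{th:complete}, the
group $\pi_s\Tot\hG(X,E^\bullet_w)$ is $\hat\pi^X_{s,w}$ for $X=\Z$, $\R$, and
$\C$. We must therefore identify $\Tot\Sigma F(E_w^\bullet)$ with
$\Tot G_{w+2}^\bullet$.

Filter $E^n_w$ by the slices of $\MGL^{\wedge n+1}$. This filtration converges
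on sections by (H1) and (H2). The $i$th layer is a finite sum of copies of
$\Sigma^{2i,i-w}H\Z$. For $i\ge w$ it contributes a free $\Z_2$-module in
degree $2i$ to $G_w^n$, and for $i<w$ it contributes nothing.
Lemma~\ref{le:phi} now shows that
\[ \phi\colon\Sigma F(E^n_w)\to G^n_w \]
is a $(2w+4)$-connective cover, and that its cofiber has homotopy only in
degrees at most $2w+2$. The same filtration shows that
$\tau^2\colon G^n_{w+2}\to G^n_w$ is a $(2w+4)$-connective cover. Both maps are
cosimplicial. Hence $\Sigma F(E_w^\bullet)$ and $G_{w+2}^\bullet$ are
equivalent over $G_w^\bullet$, and totalization gives the exact sequence.

An element $x\in\pi_{a,b}$ induces a map
$\Sigma^aG_w^\bullet\to G_{w+b}^\bullet$. Each of our two models for the covers
provides a lift of this map to the covers. The source of such a lift is
$(a+2w+4)$-connective, while the cofiber of the target cover lies in degrees at
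most $2w+2b+2$. If $a\ge2b-1$, the space of lifts is contractible, so the two
lifts agree. The last assertion follows because $\rho$ vanishes in
$\pC_{*,*}$.
\end{proof}

\begin{cor}\label{co:fracture}
If $s>0$, $s>w$, and $2w-s\le4$, then
$\pi_{s,w}\cong\pZ_{s,w}\oplus\pi_{s,w}(S[1/2])$.
\end{cor}

\begin{proof}
The groups $\pZ_{s,w}$ and $\pZ_{s+1,w}$ are finite by Theorem~\ref{th:LES},
(C1), and (R2). They therefore vanish after inverting $2$. Apply the arithmetic
fracture square for $S^\wedge_2$ and $S[1/2]$.
\end{proof}

The relations in Theorems~\ref{th:main} and \ref{th:12nu} that remain to be
proved lie in the bidegrees $(3,2)$, $(7,4)$, $(15,9)$, $(12,8)$, $(28,16)$, and
$(2,-1)$. Corollary~\ref{co:fracture} applies to all of them.

\begin{prop}\label{pr:odd}
The relations in Theorems~\ref{th:main} and \ref{th:12nu} hold in $S[1/2]$.
Moreover, $\pi_{3,2}(S[1/2])$ is $\Z/3$, generated by $\nu$.
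\end{prop}

\begin{proof}
The elements $\nu^2$, $\sigma^2$, and $\eta_\tp$ are $2$-torsion, so they vanish
in $S[1/2]$. The idempotent $h/2$ splits $S[1/2]$ as $S^+\vee S^-$, where $h=2$
on $S^+$ and $h=0$ on $S^-$.

We have $S^-=S[1/2,\rho^{-1}]$. The ring $\Z$ has a unique ordering, so real
realization gives $\pi_{s,w}(S^-)\cong\pi_{s-w}[1/2]$ by \cite{B1}. In
particular $\pi_{3,2}(S^-)=0$ and $3\sigma=0$ in $S^-$. All the relations follow
for $S^-$.

On $S^+$ both $\rho$ and $\eta$ vanish, so it remains to show that $3\nu=0$ and
$15\sigma=0$. By (H3), $S^+$ is the totalization of
$\MGL^{\wedge\bullet+1}[1/2]$. The slice filtration of this cosimplicial object
is complete, by (H1) and (H2). So $\pi_{s,w}(S^+)$ is built from subquotients
of the groups
\[ H^{2i-f-s,\,i-w}\bigl(\Z;\Ext^{f,2i}[1/2]\bigr), \]
where $\Ext^{f,2i}$ is the classical Adams-Novikov $E_2$-page. For $w>0$ only
$i>0$ matters. The coefficient groups are then finite, and only finitely many
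are non-zero in each stem $2i-f$.

For an odd prime $p$, localization shows that $H^{a,b}(\Z;\Z/p)=0$ unless
$0\le a\le3$. It also shows that $H^{3,2}(\Z;\Z/p)=0$, because the tame symbol
is surjective. In particular, only finitely many groups contribute in each
degree. The non-zero coefficient groups in stems at most $10$ are $\Z/3$ for
$(f,i)=(1,2)$, $\Z/15$ for $(f,i)=(1,4)$, and $\Z/3$ for $(f,i)=(2,6)$
\cite{Ra}. So the only contribution to $\pi_{3,2}(S^+)$ is
$H^{0,0}(\Z;\Z/3)$. The contributions to $\pi_{7,4}(S^+)$ are
$H^{0,0}(\Z;\Z/15)$ and $H^{3,2}(\Z;\Z/3)=0$. Finally, $\nu$ is non-zero in
$S[1/2]$ by complex realization.
\end{proof}

\section{The new relations}\label{se:rel}

By Corollary~\ref{co:fracture} and Proposition~\ref{pr:odd}, it is enough to
prove the remaining relations in $\pZ_{*,*}$. We begin by finding out how much
is lost on passing to $\R$ or $\C$ in the relevant bidegrees.

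\begin{lemma}\label{le:Rvanish}
The group $\pR_{s,w}$ vanishes in each of the ranges listed in \textup{(C2)}.
\end{lemma}

\begin{proof}
By (R1) and (C2), the groups $\pR_{s+k,w+k}$ for $k\ge0$ form a tower of
surjections under $\rho$. It suffices to show that its inverse limit is zero.
Over $\R$, (H1) implies that $\pi_{a,b}(\MGL^{\wedge n})^\wedge_2=0$ for
$a<2b$. So the homotopy limit along $\rho$ of the shifts of
$(\MGL^{\wedge n})^\wedge_2$ has no homotopy groups. By (H3) the same holds for
the completed sphere, and the Milnor sequence finishes the proof.
\end{proof}

\begin{lemma}\label{le:detect}\mbox{}
\begin{enumerate}[(a)]
\item Complex realization is injective on $\pZ_{6,4}$ and $\pZ_{15,9}$.
\item Base change $\pZ_{7,4}\to\pR_{7,4}$ is injective.
\item Every element of $\pZ_{14,8}$ with zero complex realization is a multiple
of $\eta$.
\item The kernel of complex realization on $\pZ_{3,2}$ has a single non-zero
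element $\xi$, and $\eta^k\xi\ne0$ for all $k\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The groups $\pC_{7,6}$, $\pC_{8,6}$, $\pC_{15,10}$, and $\pC_{16,11}$ vanish by
(C2). By Theorem~\ref{th:LES}, base change from $\Z$ to $\R$ is injective in
bidegrees $(6,4)$, $(7,4)$, $(14,8)$, and $(15,9)$. The groups $\pR_{4,3}$,
$\pR_{7,5}$, and $\pR_{16,10}$ vanish by Lemma~\ref{le:Rvanish}. By (R1), base
change from $\R$ to $\C$ is injective in bidegrees $(3,2)$, $(6,4)$, and
$(15,9)$. Together with (C3), this proves (a) and (b).

For (c), first note that $\kappa$ lifts to $\R$ because $\pR_{14,9}=0$. The
lift is killed by $\eta^2$, since $\pR_{16,10}=0$. Its image in $\pC_{14,10}$
under the boundary map of Theorem~\ref{th:LES} is therefore zero, by (C1). So
$\kappa$ lifts to $\pZ_{14,8}$, and $\pR_{15,9}=\{0,\eta\kappa\}$. Now let
$y\in\pZ_{14,8}$ have zero complex realization. By (C3) and (R1), $y$ is $0$ or
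$\rho\eta\kappa$ over $\R$. By injectivity the same is true over $\Z$.

The kernel in (d) is the image of $\pC_{4,4}=\{0,\eta^4\}$. Let $\xi$ be the
image of $\eta^4$. Then $\eta^k\xi$ is the image of $\eta^{k+4}$, which is
non-zero for $k\ge3$ because $\pR_{k+4,k+2}=0$.
\end{proof}

\subsection{The order of $\nu$}
Realization cannot distinguish $12\nu$ from $12\nu+\xi$. The next lemma does,
and it rests on the null-Hopf relation $\eta\nu=0$.

\begin{lemma}\label{le:J}
Over $\Z$, the element $\eta_\tp$ is annihilated by a power of $\eta$.
\end{lemma}

\begin{proof}
For smooth $\Z$-schemes $X$, formation of Thom spectra gives a natural map of
infinite loop spaces \cite[\S16.2]{BHo}
\[ J\colon K(X)\to\Pic\bigl(\SH(X)[\eta^{-1}]\bigr). \]
We have $J(1)=S^{2,1}$, which is equivalent to $S^{1,0}$ because $\eta$ is
invertible. In the Picard spectrum of ordinary spectra,
$\eta_\tp^2\cdot[S^1]$ is the element $\eta_\tp$ of $\pi_2\Pic=\pi_1$; this is
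the classical fact that the $J$-homomorphism $\pi_1(O)\to\pi_1$ is bijective.
Therefore $\eta_\tp\in\pi_{1,0}(S[\eta^{-1}])$ equals $J(\eta_\tp^2\cdot1)$. It
suffices to show that $J$ vanishes on $K_2(\Z)$, which is generated by
$\{-1,-1\}$.

Looping $J$ gives a map of pointed motivic spaces
$\Omega K\to GL_1(S[\eta^{-1}])$. Identify $SL_2$ with $S^{3,2}$. The group
$[S^{3,2},\Omega K]$ is infinite cyclic, and complex realization shows that the
tautological matrix $u$ generates it. This group contains the universal symbol
$\{t_1,t_2\}$ on $\Gm\wedge\Gm$, which restricts to $\{-1,-1\}$. So it is
enough to show that $(\Omega J)u$ is null.

The map $(\Omega J)u$ is the action of $SL_2$ on the Thom space of $\A^2$. After
subtracting $1$, it is the Hopf construction on the action of $SL_2$ on
$\A^2-0$, up to a unit. That Hopf construction represents $\nu$
\cite[\S5]{DI1}. Finally, $\nu$ vanishes in $S[\eta^{-1}]$ because $\eta\nu=0$.
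\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:12nu}]
The element $12\nu-\eta^2\eta_\tp$ of $\pZ_{3,2}$ has zero complex realization,
so it is $0$ or $\xi$. It is killed by a power of $\eta$ by Lemma~\ref{le:J},
so it is $0$. Thus the relation holds integrally, and $24\nu=0$ because
$2\eta_\tp=0$.

Lemma~\ref{le:detect}(d) now gives $\pZ_{3,2}=\Z/8\oplus\Z/2$. Combine this
with Corollary~\ref{co:fracture} and Proposition~\ref{pr:odd}. The group
$\pi_{3,2}$ over $\Q$ is $\Z/24$, generated by $\nu$ \cite{RSO}. Complex
realization is injective on it, so $\xi$ vanishes over $\Q$.
\end{proof}

\subsection{Relations in coweight three}
Put $z=\nu^3+\eta^2\sigma$.

\begin{lemma}\label{le:cw3}
The following hold in $\pR_{*,*}$:
\begin{enumerate}[(a)]
\item $8h\sigma=4\rho\eta\sigma$, and this element has order $2$;
\item $4\eta^k\sigma\ne0$ for all $k\ge1$;
\item $\rho^6z\ne0$ and $\rho^7z=0$.
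\end{enumerate}
\end{lemma}

\begin{proof}
We use (R3) throughout. Since $h_2^3=h_1^2h_3$, the element $z$ has Adams
filtration at least $4$. Its complex realization is non-zero of filtration
exactly $4$, being $\eta_\tp$ times the class detected by $c_0$ \cite{T}. So
$z$ is detected by $h_1c_0$. Hence $\rho^6z$ is non-zero. Also $\rho^7z=0$,
because there is nothing of filtration at least $4$ in stem $2$.

Next, $\eta^kz=\eta^{k+2}\sigma$ for $k\ge1$. So
$4\eta^k\sigma=\rho^2\eta^kz$ is detected by $\rho^2h_1^{k+1}c_0$, which proves
(b). Both $4\rho\eta\sigma=\rho^3\eta z$ and $8h\sigma=h^4\sigma$ are detected
by $\rho^3h_1^2c_0$. There is nothing in higher filtration in stem $7$, and (a)
follows.
\end{proof}

\begin{prop}\label{pr:sigma}
Over $\Z$ we have $(24+108h)\sigma=0$ and $\rho^7\nu^3=12\rho^5\sigma$.
\end{prop}

\begin{proof}
Since $24+108h=15\cdot8h-3\cdot4\rho\eta$, the first relation holds in
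$\pR_{7,4}$ by Lemma~\ref{le:cw3}(a). It holds in $\pZ_{7,4}$ by
Lemma~\ref{le:detect}(b). In particular $8\rho\sigma=0$ in $\pZ_{*,*}$. As
$\rho^7z=\rho^7\nu^3+4\rho^5\sigma$, the second relation is equivalent to
$\rho^7z=0$ in $\pZ_{2,-1}$.

Over $\R$, Lemma~\ref{le:cw3}(c) and (R1) give $\rho^6z=\delta(y)$ for some
$y\in\pC_{3,-1}$. By (C3), $y$ is the product of $\tau$ and an element of
$\pi_3$. Moreover $\delta(\tau)$ is killed by $\rho$, so it is a multiple of
$h$. Thus $\rho^6z=h\theta$ over $\R$ for some $\theta\in\pi_3$.

The difference $\rho^6z-h\theta$ is defined over $\Z$ and vanishes over $\R$.
Theorem~\ref{th:LES} says that $\rho$ annihilates it. Since $\rho h=0$, we
conclude that $\rho^7z=0$.
\end{proof}

\subsection{Higher powers}
The remaining relations come from the null-Hopf relations by a Toda bracket
argument.

\begin{prop}\label{pr:nil}
Over $\Z$ we have $\eta\sigma^2=\nu^4=\sigma^4=0$.
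\end{prop}

\begin{proof}
We use the classical formulas \cite{T}
\[ \eta_\tp\sigma_\tp^2=0,\qquad
\langle\eta_\tp,\nu_\tp,\eta_\tp\rangle=\{\nu_\tp^2\},\qquad
\langle\nu_\tp,\sigma_\tp,\nu_\tp\rangle=\{\sigma_\tp^2\}. \]
The first of these and Lemma~\ref{le:detect}(a) give $\eta\sigma^2=0$.

Suppose that $xy=0$, and let $b\in\langle y,x,y\rangle$. Up to a unit, $xb$ lies
in $\langle x,y,x\rangle y$. Graded commutativity then gives $x^2b=0$.

Take $(x,y)=(\nu,\eta)$. Then $b=\nu^2$ in $\pZ_{6,4}$ by
Lemma~\ref{le:detect}(a), so $\nu^4=0$. Take $(x,y)=(\sigma,\nu)$. Then
$b-\sigma^2$ is a multiple of $\eta$ in $\pZ_{14,8}$ by
Lemma~\ref{le:detect}(c). Since $\eta\sigma^2=0$, we get
$\sigma^4=\sigma^2b=0$.
\end{proof}

\section{Completeness of the relations}\label{se:all}

We now finish the proof of the main theorem, and then show that its method of
detection does not extend to the classical stems.

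\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\mathcal H$ be the ring defined by the stated presentation. The previous
sections give a ring map $\mathcal H\to\pi_{*,*}$. We show that it remains
injective after base change to $\R$, which proves both assertions of the
theorem.

Let $\mathcal K=\Z[\rho,\eta]/(h\rho,h\eta)$. It is additively spanned by $1$,
$h$, and the positive powers of $\rho$ and of $\eta$. The ring $\mathcal H$ is
the sum of the $\mathcal K$-modules
\[ \mathcal K,\quad \mathcal K\nu,\quad \mathcal K\nu^2,\quad
\mathcal K\nu^3+\mathcal K\sigma,\quad \mathcal K\sigma^2,\quad
\mathcal K\sigma^3, \]
which lie in coweights $0$, $1$, $2$, $3$, $6$, and $9$. We treat them
separately, using Lemma~\ref{le:real}.

Real and complex realization are jointly injective on $\mathcal K$. The module
$\mathcal K\nu$ is spanned by $\nu$, which is killed by $24$, and by the
elements $\rho^k\nu$ for $k\ge1$, which are killed by $2$. The two realizations
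show that these orders are exact. Each of $\mathcal K\nu^2$,
$\mathcal K\nu^3$, $\mathcal K\sigma^2$, and $\mathcal K\sigma^3$ is a cyclic
$\F_2[\rho]$-module. Real realization is injective on each, because
$\eta_\tp^2$, $\eta_\tp^3$, $\nu_\tp^2$, and $\nu_\tp^3$ are non-zero.

Next suppose that $y\in\mathcal K$ is homogeneous and $y\sigma=0$ over $\R$. We
claim that $y$ is a multiple of $24+108h$.
\begin{itemize}
\item If $y=c\rho^k$ with $k\ge1$, then $24\mid c$ by real realization.
\item If $y=c\eta^k$ with $k\ge1$, then $3\mid c$ by real realization, and
$8\mid c$ by Lemma~\ref{le:cw3}(b).
\item If $y=a+bh$, then $24\mid a$ and $240\mid a+2b$ by the two realizations.
Subtracting multiples of $24+108h$ and of $h(24+108h)=240h$, we may assume that
$y$ is $0$ or $120h$. But $120h\sigma\ne0$ by Lemma~\ref{le:cw3}(a).
\end{itemize}
This proves the claim, so $\mathcal K\sigma$ injects.

For $k\ge7$, relation (iv) puts $\rho^k\nu^3$ in $\mathcal K\sigma$. It remains
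to show that, for $k\le6$, the element $\rho^k\nu^3$ does not lie in
$\mathcal K\sigma$ over $\R$. If it did, then $\rho^6\nu^3=c\rho^4\sigma$ for
some integer $c$. Real realization and the equation $\eta_\tp^3=12\nu_\tp$ force
$c\equiv12\pmod{24}$. Then $\rho^6z=(c+4)\rho^4\sigma$ vanishes in
$\pR_{*,*}$, since $8\mid c+4$. This contradicts Lemma~\ref{le:cw3}(c).
\end{proof}

\begin{prop}\label{pr:fail}
The element $8\nu\nu_\tp$ of $\pi_{6,2}$ is non-zero, but it vanishes over
$\R$.
\end{prop}

\begin{proof}
This element is $3$-torsion, so we may invert $2$. It vanishes in $S^-$ because
$\nu$ does. Over $\R$, motivic cohomology with odd torsion coefficients is
concentrated in degree $0$. The filtration used in Proposition~\ref{pr:odd}
then gives $\pi_{6,2}(S^+)=0$ over $\R$.

Over $\Q$, \'etale realization takes values in $3$-complete spectra with a
Galois action \cite{B2}. Restrict the action to an element that acts on
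$\Z_3(1)$ by $2$. Then $S^{3,2}$ becomes $S^3$ with an automorphism of degree
$4^{\pm1}$, whose homotopy orbit spectrum is $S^3/3$. So $8\nu$ gives a map
$S^3/3\to S^0$ extending $\pm\alpha_1$, and $8\nu\nu_\tp$ gives the composite
of this map with $\pm\alpha_1$. If the composite were null, then
$\langle\alpha_1,\alpha_1,3\rangle$ would contain zero. But this bracket
consists of a generator of $\pi_7\otimes\Z_3$ \cite{T}.
\end{proof}

\appendix

\section{Completeness at $\eta$}\label{se:conv}

This appendix proves Theorem~\ref{th:complete}. The difficulty is that
$\eta$-completion is a limit, and restriction to a residue field need not
commute with limits. We get around this by a connectivity estimate that
survives restriction.

\subsection{Setup}\label{se:setup}
Let $M$ be the smash product of $S/2$ and the cofiber of
$\rho\colon S^{0,0}\to S^{1,1}$. Let $\overline{\MGL}$ be the fiber of
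$S\to\MGL$, and put
\[ M_m=\overline{\MGL}^{\wedge m}\wedge M,\qquad N=\lim_mM_m,\qquad
Q_m=M_m/N=\lim_nM_m/M_n. \]
By (H3), $N$ is the fiber of the $\eta$-completion map of $M$. So $\eta$ acts
invertibly on $N$. Also $4$ acts as zero on $N$, as it does on $S/2$. Our goal
is to show that $N=0$.

The spectrum $\overline{\MGL}$ has cells $S^{2i-1,i}$ with $i\ge1$. Hence $M_m$
is connective and $m$-effective. The layer $M_m/M_{m+1}=\MGL\wedge M_m$ is a
sum of copies of $\Sigma^{2i-m,i}\MGL\wedge M$ with $i\ge m$.

We will use \emph{Gersten injectivity} \cite{CTHK} several times. It says that,
for a motivic spectrum over an infinite field, the homotopy groups at a
semilocal ring of a smooth connected variety inject into those at its fraction
field.

\subsection{Small spectra}
Let $E$ be a Nisnevich sheaf of spectra on smooth $\Z$-schemes. For a prime $p$
and a smooth $\Z$-scheme $Y$, let $\iota\colon Y_p\to Y$ be the fiber at $p$,
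and put
\[ E^p(Y)=R\Gamma_{\mathrm{Nis}}(Y_p,\iota^{-1}E), \]
where $\iota^{-1}$ is pullback of sheaves on the small sites. Any finitely
generated field $L$ of characteristic $p$ is the function field of $U_p$ for
some smooth affine $\Z$-scheme $U$ with $U_p$ connected. Having chosen $U$, we
write $E^p(L\times V)$ for the colimit of $E^p(U'\times V)$ over the open
subschemes $U'\subseteq U$ that meet $U_p$. Below, $L$ always denotes a
finitely generated field, and $d$ is its transcendence degree over the prime
field.

\begin{defn}
A spectrum $E\in\SH(\Z)$ is \textbf{$m$-small} if the following hold for every
twist $E'=\Sigma^{0,q}E$:
\begin{enumerate}[(a)]
\item $\Gamma(Y,E')$ is $(m-2e)$-connective for all smooth $Y$ of relative
dimension at most $e$;
\item $\Gamma(L,E')$ is $(m-d)$-connective for all $L$ of characteristic $0$;
\item $(E')^p(L\times\Gm^j\times\A^r)$ is $(m-d-j-r)$-connective for all $L$ of
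characteristic $p>0$ and all $j,r\ge0$.
\end{enumerate}
\end{defn}

The class of $m$-small spectra is closed under sums and extensions. If $E$ is
$m$-small, then $\Sigma^{a,b}E$ is $(m+a)$-small.

We also have an \emph{approximation principle}. Suppose given cofiber sequences
$F_n\to E\to E_n$ with every $E_n$ being $m$-small. Suppose that, for each $q$
and $e$, the connectivity of $\Gamma(Y,\Sigma^{0,q}F_n)$ tends to infinity with
$n$, uniformly for $Y$ of relative dimension at most $e$. Then $E$ is
$m$-small. This holds because the spectra in (b) and (c) are obtained from such
sections by filtered colimits and by Nisnevich cohomology of schemes of bounded
dimension.

\begin{lemma}\label{le:HZsmall}
The spectrum $H\Z\wedge M$ is $(-3)$-small.
\end{lemma}

\begin{proof}
Say that a complex is \emph{bounded by $t$} if it has no cohomology above
degree $t$. The twists of $H\Z\wedge M$ represent the cones of
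$\rho\colon\Z/2(q)\to\Z/2(q+1)[1]$.

Let $K$ be a field of characteristic $0$ and transcendence degree $d$. Then
$K(\sqrt{-1})$ has $2$-cohomological dimension at most $d+2$. So
$\rho\colon H^t(K,\F_2)\to H^{t+1}(K,\F_2)$ is surjective for $t\ge d+2$ and
injective for $t>d+2$. By the Beilinson-Lichtenbaum theorem, the cones are
bounded by $d+1$ on $K$. This proves (b).

Let $A$ be a henselian or strictly henselian local ring of a smooth scheme $Y$
of relative dimension at most $e$. If its residue characteristic is $0$, the
cones are bounded by $e+1$ on $A$ by Gersten injectivity. Otherwise the
fraction field of $A$ is not formally real, so it has $2$-cohomological
dimension at most $e+2$. The mod $2$ motivic cohomology of $A$ injects into that
of its fraction field \cite[Theorem 1.2]{G}. Hence
\[ \text{$\Z/2(q)$ is bounded by $e+2$ on $A$.}\tag{$*$} \]
Since $Y$ has Nisnevich cohomological dimension at most $e+1$, we obtain (a).

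For (c), put $Z=\Spec L\times\Gm^j\times\A^r$ and $e=d+j+r$. It suffices to show
that $R\Gamma_{\mathrm{Nis}}(Z,\iota^{-1}\Z/2(q))$ is bounded by $e+3$. The
motivic complex $\Z/2(q)$ of the fiber itself is bounded by $d+1$ on $L$. For
odd $p$ this follows from cohomological dimension, and for $p=2$ from the
identification $\Z/2(q)=\Omega^q_{\log}[-q]$ \cite{GL}. By homotopy invariance
and the splitting of $\Gm$, it is bounded by $d+j+1$ on $Z$. If $p$ is odd,
then $\iota^{-1}\Z/2(q)\simeq\Z/2(q)$ by rigidity \cite[Theorem 1.2]{G}, and we
are done.

Let $p=2$, and let $\alpha$ be the map from the \'etale site to the Nisnevich
site. We need two facts about syntomic cohomology; see also \cite[\S5]{BEM}.
First, on smooth schemes over $\Z$ or $\F_2$,
\[ \Z/2(q)\simeq\tau_{\le q}R\alpha_*\Z/2(q)^\syn \]
\cite{G,GL,BM}. Second, if $A$ is henselian along $2$, then the fiber of
$\Z/2(q)^\syn(A)\to\Z/2(q)^\syn(A/2)$ is bounded by $q$
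\cite[Theorem 5.2]{AMMN}.

Let $\mathcal U$ be the fiber of the map of \'etale complexes
$\iota^{-1}\Z/2(q)^\syn\to\Z/2(q)^\syn$ on the special fiber. The second fact
says that the stalks of $R\alpha_*\mathcal U$ are bounded by $q$. Applying
$\tau_{\le q}$ to the source and target therefore does not change the fiber,
and we get a fiber sequence of Nisnevich complexes
\[ R\alpha_*\mathcal U\to\iota^{-1}\Z/2(q)\to\Z/2(q). \]
On strict henselizations, this sequence shows that the \'etale stalks of
$\mathcal U$ are bounded by $e+2$. Here we use $(*)$ and the vanishing of
$\Omega^q_{\log}$ for $q>e$. The affine $\F_2$-scheme $Z$ has \'etale
$2$-cohomological dimension at most $1$. So
$R\Gamma_{\text{\'et}}(Z,\mathcal U)$ is bounded by $e+3$, which proves (c).
\end{proof}

\begin{lemma}\label{le:Qsmall}
The spectrum $Q_m$ is $(m-3)$-small.
\end{lemma}

\begin{proof}
Apply the approximation principle to the slice filtration of $\MGL$. By (H1),
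(H2), and Lemma~\ref{le:HZsmall}, we find that $\MGL\wedge M$ is $(-3)$-small.
So $M_n/M_{n+1}$ is $(n-3)$-small, by Section~\ref{se:setup}.

Condition (a) for these layers shows that the towers defining the $Q_n$ are
eventually constant on each homotopy group of sections. It also shows that
$\Gamma(Y,\Sigma^{0,q}Q_n)$ is $(n-3-2e)$-connective. Now apply the
approximation principle to $Q_n\to Q_m\to M_m/M_n$.
\end{proof}

\begin{lemma}\label{le:restrict}
Let $E$ be $m$-small, and let $E_k$ be its base change to a prime field $k$.
Then $\Gamma(L,E_k)$ is $(m-d)$-connective for every finitely generated $L$
over $k$.
\end{lemma}

\begin{proof}
For $k=\Q$ this is condition (b). Let $k=\F_p$, with closed immersion
$i\colon\Spec\F_p\to\Spec\Z$.

First let $F$ be an $\A^1$-invariant Nisnevich sheaf of spectra over $\Z$. The
localization theorem \cite{MV} says that $i_*i^*F$ is the $\A^1$-localization
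of the cofiber of $F\wedge\Spec\Z[1/p]_+\to F$. On stalks one sees that this
cofiber, formed in Nisnevich sheaves, is $F^p$. Colimits of spectra preserve
Nisnevich excision, so a single application of the singular construction
computes the $\A^1$-localization. Thus
\[ (i^*F)(Y_p)\simeq|F^p(Y\times\Delta^\bullet)|. \]

Now let $F_j$ be the sheaf of spectra represented by $\Sigma^{j,j}E$. Then
$E_k$ is the spectrum associated to the $\Gm$-prespectrum $(i^*F_j)_j$.
Therefore
\[ \Gamma(L,E_k)\simeq\colim_j\,
\mathrm{map}(\Spec L_+\wedge\Gm^{\wedge j},\,i^*F_j). \]
The $j$th term is a retract of $|F_j^p(L\times\Gm^j\times\Delta^\bullet)|$.
Since $\Sigma^{j,j}E$ is $(m+j)$-small, the $r$-simplices of this simplicial
spectrum are $(m-d-r)$-connective. The skeletal filtration shows that its
realization is $(m-d)$-connective.
\end{proof}

\subsection{A vanishing criterion}
Let $\hat\Delta^r_L$ be the semilocalization of the algebraic $r$-simplex over
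$L$ at its vertices. For $E\in\SH(k)$, put
$\Psi_L(E)=|\Gamma(\hat\Delta_L^\bullet,E)|$. If $k$ is perfect and $E$ is
$1$-effective, then $\Psi_L(E)=0$ \cite{L1,BF}.

\begin{prop}\label{pr:vanish}
Let $k$ be a prime field, and let $P\in\SH(k)$ be a spectrum on which $\eta$
acts invertibly and $4$ acts as zero. Suppose that $\Gamma(L,P)$ is connective
and $\Psi_L(P)=0$ for every infinite, finitely generated $L$ over $k$. Then
$P=0$.
\end{prop}

\begin{proof}
We use Morel's theory of homotopy sheaves and their residues \cite{M}. The
homotopy sheaves of $P$ are unramified, and they are independent of the weight
because $\eta$ is invertible. Their sections over $L$ inject into those over
$L(t)$, so they are detected on infinite fields.

Suppose that $P\ne0$, and let $\cW$ be its lowest non-zero homotopy sheaf, in
degree $n$. Since $h$ acts as zero, $\cW(L)$ is a module over the Witt ring
$W(L)$ of symmetric bilinear forms. Write $I(L)$ for the fundamental ideal.

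Let $L$ be infinite. Every $\Gamma(\hat\Delta^r_L,P)$ is $n$-connective by
Gersten injectivity. So $\pi_n\Psi_L(P)$ is the cokernel of the difference of
the two face maps $\pi_n\Gamma(\hat\Delta^1_L,P)\to\cW(L)$. This cokernel is
zero. Thus every element of $\cW(L)$ has the form $w(0)-w(1)$, where $w$ is a
section of $\cW$ on an open subset of $\PP^1_L$ containing $0$ and $1$.

For each closed point $x$ of $\PP^1_L$, purity gives a $W(L)$-linear map
\[ \tr_x\colon\cW(L(x))\cong H^1_x(\PP^1_L,\cW)\to H^1(\PP^1_L,\cW)
\cong\cW(L). \]
It is bijective when $x$ is rational. The residues
$\partial_x\colon\cW(L(t))\to\cW(L(x))$ satisfy $\sum_x\tr_x\partial_x=0$.
Apply this identity to $(\langle u\rangle-1)w$, where $u=t/(t-1)$.

For $x=0$ and $x=1$, the function $u$ has a simple zero or pole, so the
corresponding term is $w(x)$ times a unit of $W(L)$. Every unit is congruent to
$1$ modulo $I(L)$, and $2\in I(L)$. At any other point the residue is
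$(\langle u(x)\rangle-1)\partial_xw$. We conclude that
\[ \cW(L)=\sum_x\tr_x\bigl(I(L(x))\,\cW(L(x))\bigr). \]
By linearity, for every $j\ge0$,
\[ I(L)^j\,\cW(L)\subseteq\sum_x\tr_x\bigl(I(L(x))^{j+1}\,\cW(L(x))\bigr).
\tag{$**$} \]

Every $L$ of transcendence degree $d$ satisfies $I(L)^{d+4}\subseteq4W(L)$. In
characteristic $2$ we even have $I(L)^{d+1}=0$. In other characteristics, the
Milnor conjecture and the Arason-Pfister theorem give $I(L(\sqrt{-1}))^j=0$ for
$j\ge d+3$, and hence $I(L)^j=2I(L)^{j-1}$ in that range \cite{EKM}.

So $I(L)^j\cW(L)=0$ for $j=d+4$ and all infinite $L$ of transcendence degree
$d$. Downward induction on $j$, using $(**)$, gives $\cW(L)=0$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:complete}]
Let $k$ be a prime field, and let $L$ be infinite and finitely generated over
$k$. Consider the cofiber sequences
\[ N_k\to(M_m)_k\to(Q_m)_k. \]
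The sections of the middle term over $L$ are connective, by Morel's
connectivity theorem. Those of the last term are $(m-3-d)$-connective, by
Lemmas~\ref{le:Qsmall} and \ref{le:restrict}. Taking $m$ large shows that
$\Gamma(L,N_k)$ is connective.

By Gersten injectivity, $\Gamma(\hat\Delta^r_L,(Q_m)_k)$ is
$(m-3-d-r)$-connective. So $\Psi_L((Q_m)_k)$ is $(m-3-d)$-connective. Moreover
$\Psi_L((M_m)_k)=0$ for $m\ge1$, since $M_m$ is $1$-effective. Letting $m$ grow
gives $\Psi_L(N_k)=0$. Proposition~\ref{pr:vanish} now shows that $N_k=0$.
Restriction to the residue fields of $\Spec\Z$ is jointly conservative
\cite[Proposition B.3]{BHo}, so $N=0$.

Finally, let $P$ be the fiber of the $\eta$-completion map of $S/2$. Then $\eta$
acts invertibly on $P$, and so does $\rho$ because $N=0$. Hence $h$ acts as
zero, and $2=-\rho\eta$ acts invertibly. But $4$ acts as zero, so $P=0$.
\end{proof}

\end{document}
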